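\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\DMO}{\mathsf{DMO}}
\newcommand{\DMOx}{\mathsf{DMO_x}}
\newcommand{\ox}{\omega^{\mathsf x}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[A direct proof of estimates for parabolic operators]
{On a direct proof of the $C^{1/2,1}$, $C^{1,2}$, and $C^{0,0}$ estimates
under Dini mean oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
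We give a short proof of the theorem of Dong, Escauriaza, and Kim on gradient
continuity up to the boundary for divergence form parabolic equations whose
coefficients have Dini mean oscillation in $x$. We test the equation once at
each dyadic scale and add the results. There is no weak type estimate and no
Campanato iteration, and interior and boundary points are treated together.
The same computation proves their theorems for non-divergence form and adjoint
equations, the latter without normalized adjoint solutions.
\end{abstract}
\maketitle

\section{Introduction}

In response to a question of Yanyan Li \cite{Li}, Dong and Kim \cite{DK17}
proved interior $C^1$ and $C^2$ estimates for elliptic equations with
coefficients of Dini mean oscillation. Dong, Escauriaza, and Kim carried these
estimates to the boundary \cite{DEK18} and then to parabolic equations
\cite{DEK}. The purpose of this paper is to give a simpler proof of the main
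theorem of \cite{DEK}, Theorem~\ref{thm-d} below, and of its two companions.

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain and let
$\Omega_T=(0,T)\times\Omega$. With summation over repeated indices, the
operators in question are
\begin{align*}
Pu&=\partial_tu-D_i(a^{ij}D_ju+b^iu)+c^iD_iu+du,\\
\cP u&=\partial_tu-a^{ij}D_{ij}u+b^iD_iu+cu.
\end{align*}
The measurable matrix $\A=(a^{ij})$ satisfies, for some $\lambda>0$,
\begin{equation}\label{par}
\A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |\A\xi|\le\lambda^{-1}|\xi|
\qquad(\xi\in\R^n)
\end{equation}
throughout $\R^{n+1}$. It is symmetric in $\cP$, but need not be in $P$.

For $X=(t,x)$ put $\Omega_r(x)=\Omega\cap B_r(x)$ and
$Q_r(X)=(t-r^2,t)\times\Omega_r(x)$. Let $h_{X,r}$ be the mean of $h$ over
$Q_r(X)$, let $\bar h_{x,r}(s)$ be the mean of $h(s,\cdot)$ over
$\Omega_r(x)$, and set
\[
\omega_h(r)=\sup\fint_{Q_r(X)}|h-h_{X,r}|,\qquad
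\ox_h(r)=\sup\fint_{Q_r(X)}|h(s,y)-\bar h_{x,r}(s)|\,dy\,ds.
\]
The suprema are over $X\in\overline{\Omega_T}$ with $Q_r(X)\subset\Omega_T$.
We write $h\in\DMO$ if $\omega_h(r)/r$ is integrable near $0$, and
$h\in\DMOx$ if $\ox_h(r)/r$ is. The same definitions are used over other
cylinders. The remaining notation is explained in Section~\ref{sec2}.
Throughout, $q>n+2$.

\begin{theorem}\label{thm-d}
Suppose that $\partial\Omega$ is $C^{1,\mathrm{Dini}}$, that
$\A,\vec b,\vec g\in\DMOx\cap L^\infty$ over $\Omega_T$, and that
$\vec c,d,f\in L^q(\Omega_T)$. Then every weak solution
$u\in\mathcal H^1_2(\Omega_T)$ of
\[
Pu=\dv\vec g+f\ \text{ in }\Omega_T,\qquad u=0\ \text{ on }\partial_p^-\Omega_T
\]
belongs to $\mathring C^{1/2,1}(\overline{\Omega_T})$.
\end{theorem}

\begin{theorem}\label{thm-nd}
Suppose that $\partial\Omega$ is $C^{2,\mathrm{Dini}}$ and that
$\A,\vec b,c,g\in\DMOx\cap L^\infty$ over $\Omega_T$. If
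$u\in W^{1,2}_2(\Omega_T)$ solves $\cP u=g$ and vanishes on
$\partial_p^-\Omega_T$, then $D^2u$ is continuous on $\overline{\Omega'_T}$
whenever $\Omega'\Subset\Omega$. If, in addition, $\A,\vec b,c$ extended
evenly in $t$ and $g$ extended by zero are in $\DMO$ over
$(-T,T)\times\Omega$, then $u\in C^{1,2}(\overline{\Omega_T})$.
\end{theorem}

The third theorem concerns the adjoint problem
\begin{equation}\label{adj}
\cP^*u=D_{ij}g^{ij}+f\ \text{ in }\Omega_T,\qquad
u=\psi-\frac{\mathbf g\nu\cdot\nu}{\A\nu\cdot\nu}\ \text{ on }(0,T)\times\partial\Omega,
\qquad u(T)=\varphi,
\end{equation}
where $\mathbf g=(g^{ij})$ is symmetric and $\nu$ is the outer unit normal.

\begin{definition}
Let $p=\min(2,q/2)$ and $p'=p/(p-1)$. An adjoint solution of \eqref{adj} is a
function $u\in L^{p'}(\Omega_T)$ such that
\begin{equation}\label{adj-weak}
\int_{\Omega_T}u\,\cP v=\int_{\Omega_T}(g^{ij}D_{ij}v+fv)+\int_\Omega\varphi\,v(T)
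-\int_{(0,T)\times\partial\Omega}\psi\,\A Dv\cdot\nu
\end{equation}
for all $v\in W^{1,2}_p(\Omega_T)$ vanishing on $\partial_p^-\Omega_T$.
\end{definition}

This is the $L^2$ solution of \cite{DEK} unless $n=1$ and $q<4$. In that case
$cv$ need not be square integrable, and the exponent $p'$ is needed for the
left side of \eqref{adj-weak} to be defined.

\begin{theorem}\label{thm-adj}
Suppose that $\partial\Omega$ is $C^{1,1}$, that $\A\in\DMOx$ over $\R^{n+1}$,
that $\mathbf g\in\DMOx\cap L^\infty$ over $\Omega_T$, and that
$\vec b,\varphi,\psi\in L^q$ and $c,f\in L^{q/2}$. Then the adjoint solution
$u$ of \eqref{adj} is continuous on $\overline{\Omega'_{T'}}$ whenever
$\Omega'\Subset\Omega$ and $T'<T$. Suppose further that $\A\in\DMO$ over
$\R^{n+1}$, that $\mathbf g$ extended by zero is in $\DMO$ over $\Omega_{2T}$,
and that $(\varphi,\psi)$ is a continuous function on $\partial_p^+\Omega_T$.
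Then $u\in C^{0,0}(\overline{\Omega_T})$.
\end{theorem}

The obstacle in these theorems is that the oscillation of $\A$ is controlled
only in $L^1$, where singular integrals are unbounded. In \cite{DEK} it is
overcome by weak type-$(1,1)$ estimates and by two Campanato iterations in
$L^{1/2}$, one in the interior and one at the boundary, which are then patched
together.

We estimate a linear quantity instead. Let $U^{(r)}$ be a mollification of
$U=Du$ at scale $r$. The difference $U^{(r)}(X)-U^{(r/2)}(X)$ is computed by
testing the equation against a solution of the adjoint equation with frozen
coefficients. This test function has a bounded gradient, so the oscillation of
$\A$ enters only through its $L^1$ norm. The gradient also decays faster than a
singular integral kernel, so the differences are summable over dyadic $r$. The
lower order terms go into the same identity, and the distance from $X$ to the
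boundary plays no role.

For Theorem~\ref{thm-d} we need only energy estimates, the heat kernel, and the
smoothness of solutions of smooth equations. The other two theorems also use
$W^{1,2}_p$ solvability, as they do in \cite{DEK}. For the continuous data in
Theorem~\ref{thm-adj}, a density argument replaces the theory of normalized
adjoint solutions in \cite[Section~5]{DEK}. We do not discuss the Harnack
inequality and Gaussian bounds which are also obtained there.

\begin{remark}
Proving Schauder estimates by mollification goes back to Trudinger \cite{Tr};
see \cite{HWZ} for a Littlewood--Paley approach. The duality computation in
Lemma~\ref{lem-test} is of the kind used in \cite[Lemma~3.6]{DEK} to verify
H\"ormander's condition. The function $\tilde\omega$ below, Step~4 in
Section~\ref{sec-d}, and the reduction in Section~\ref{sec-gnd} follow
\cite{DK17,DEK}. The reflection in Lemma~\ref{lem-frozen} appears in Kozlov and
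Nazarov \cite{KN}.

Recently Dong, Kim, and Lee \cite{DKL} proved the Harnack inequality without
normalized adjoint solutions, taking the local estimates of \cite{DK17,DEK} as
given. Their Lemma~3.3 pairs the $L^1$ oscillation of $\A$ with pointwise
bounds for a frozen Gaussian kernel in the whole space, which is close in spirit
to \eqref{sum} below. They also show that $\DMO$ is strictly weaker than its
$L^2$ analogue, so the theorems cannot be reduced to the $L^2$ condition used
in \cite{Li}.
\end{remark}

Section~\ref{sec2} fixes the notation and constructs the test functions.
Section~\ref{sec3} contains the local estimates for the three equations, and
Section~\ref{sec4} deduces the theorems above.

\section{Notation and preliminaries}\label{sec2}

\subsection{Basic notation}
For $X=(t,x)$ and $Y=(s,y)$ let $|X-Y|=\max(|t-s|^{1/2},|x-y|)$. The sets
$\partial_p^-\Omega_T$ and $\partial_p^+\Omega_T$ consist of the lateral
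boundary $[0,T]\times\partial\Omega$ together with $\{0\}\times\Omega$ and
$\{T\}\times\Omega$, respectively.

In Sections~\ref{sec2} and \ref{sec3}, $\cD$ is either $\R^n$ or
$\R^n_+=\{x^1>0\}$, and $\cS=(-\infty,0)\times\cD$. Conditions on $\partial\cD$
are void if $\cD=\R^n$. For $x\in\overline\cD$ we write
\[
Q_r(X)=(t-r^2,t)\times(B_r(x)\cap\cD),\qquad
Q_r^+(X)=(t,t+r^2)\times(B_r(x)\cap\cD),\qquad Q_r=Q_r(0).
\]
Sums over radii run over the dyadic numbers $1,\frac12,\frac14,\dots$.

Fix $0\le\eta\in C_c^\infty((-1,0)\times(B_1\cap\R^n_+))$ with integral one, and put
\[
\eta_{X,r}(Y)=r^{-n-2}\eta\Big(\frac{s-t}{r^2},\frac{y-x}{r}\Big),\qquad
h^{(r)}(X)=\int h\,\eta_{X,r}.
\]
Then $\eta_{X,r}\in C_c^\infty(Q_r(X))$ for every $X\in\overline\cS$, including
boundary points.

\subsection{Function spaces}
The space $W^{1,2}_p$ consists of the $u$ with $u,Du,D^2u,u_t\in L^p$. The
space $\mathcal H^1_2$ consists of the $u$ with $u,Du\in L^2$ and
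$u_t\in L^2+\dv L^2$. We write $C^{0,0}$ for the continuous functions and
$C^{1,2}$ for those with continuous $u,Du,D^2u,u_t$. The H\"older spaces
$C^{\beta/2,\beta}$, $0<\beta\le1$, refer to the distance $|X-Y|$. Finally,
$u\in\mathring C^{1/2,1}$ means that $u\in C^{1/2,1}$, that $Du$ is continuous,
and that $|u(t,x)-u(s,x)|=o(|t-s|^{1/2})$ uniformly as $|t-s|\to0$.

We quote three solvability results. Each is on a bounded time interval, with
zero initial values.
\begin{itemize}
\item[(S1)] Suppose that a uniformly parabolic equation in $\cD$ has smooth
coefficients, bounded together with their derivatives. Suppose that its right
side and Dirichlet data are smooth, have bounded support, and vanish near the
initial time. Then it has a solution which is smooth up to the boundary and
decays rapidly in $x$ with its derivatives \cite[Ch.~IV]{LSU}.

\item[(S2)] If $\vec b\in L^\infty$, $\vec c,d\in L^q$, and $\vec g,f\in L^2$,
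then $Pu=\dv\vec g+f$ has exactly one weak solution in
$L^\infty_tL^2_x\cap L^2_tH^1_0(\cD)$. Its norm is at most
$N(\|\vec g\|_2+\|f\|_2)$, where $N$ depends on the coefficients only through
$\lambda$ and their norms \cite[Ch.~III, \S\S2--4]{LSU}.

\item[(S3)] Let the spatial domain be $\cD$ or a bounded $C^{1,1}$ domain. If
$\ox_\A(r)\to0$ as $r\to0$, if $\vec b,c\in L^\infty$, and if $1<p_1<\infty$,
then $\cP$ is an isomorphism from the functions in $W^{1,2}_{p_1}$ with zero
initial and lateral values onto $L^{p_1}$. The norm of the inverse depends on
the coefficients only through $\lambda$, their norms, and a modulus bounding
$\ox_\A$ \cite{DK11}.
\end{itemize}
In (S3), a matrix given only in the domain is first extended by local
reflections and a partition of unity. For $p_1\le q/2$, (S3) remains true with
$\vec b\in L^q$ and $c\in L^{q/2}$. Indeed, since $q>n+2$, the parabolic Sobolev
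inequalities give
$\|\vec b\cdot Dv+cv\|_{p_1}\le\epsilon\|v\|_{W^{1,2}_{p_1}}+N_\epsilon\|v\|_{p_1}$
for each $\epsilon>0$. We do not use (S3) for Theorem~\ref{thm-d}.

\subsection{Preliminary lemmas}

\begin{lemma}\label{lem-osc}
The following statements hold for $\DMO$, $\omega_h$, and $\bar h=h_{X,r}$.
They also hold for $\DMOx$, $\ox_h$, and $\bar h=\bar h_{x,r}(s)$.
\begin{itemize}
\item[(i)] The bounded functions of the class form an algebra. It contains the
bounded Dini continuous functions and is preserved by bi-Lipschitz changes of
$x$ between Lipschitz domains.
\item[(ii)] If $h$ is bounded and in the class over $\cS$, then
$\sum_r\omega_h(r)<\infty$ and $\omega_{h^{(\epsilon)}}\lesssim_n\omega_h$.
\item[(iii)] For such $h$, for $X\in\overline\cS$, and for dyadic $r\le\sigma$,
\[
\fint_{Q_\sigma(X)}|h-\bar h|\lesssim_n\sum_{r\le\tau\le\sigma}\omega_h(\tau).
\]
\end{itemize}
Moreover, $\DMO\subset\DMOx$, and functions in $\DMO$ are continuous up to the
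boundary.
\end{lemma}

\begin{proof}
For sets $G\subset G'$ and any constant $\kappa$,
\[
\fint_G\Big|h-\fint_Gh\Big|\le2\,\frac{|G'|}{|G|}\fint_{G'}|h-\kappa|.
\]
For $\ox_h$ we apply this on each time slice. It gives (i), with
$\kappa=\bar h_1\bar h_2$ for a product $h_1h_2$. It gives $\ox_h\le2\omega_h$.
It also gives $\omega_h(r)\lesssim\omega_h(r')$ for $r\le r'\le2r$, and hence
the summability in (ii). The rest of (ii) follows because $h^{(\epsilon)}$ is an
average of translates $h(\cdot+Z)$ with $Q_r(X)+Z\subset Q_r(X+Z)$.

For (iii), telescope: the means at the radii $\tau/2$ and $\tau$ differ by at
most $N\omega_h(\tau)$. In the $\DMOx$ case the corresponding bound is
\[
\fint_{t-\sigma^2}^t|\bar h_{x,\tau/2}-\bar h_{x,\tau}|\,ds\lesssim\ox_h(\tau),
\]
which is seen by cutting the interval into pieces of length $\tau^2$. Finally,
$|h^{(r)}-h^{(r/2)}|\lesssim\omega_h(r)$, so $h^{(r)}$ converges uniformly along
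dyadic $r$ if $h\in\DMO$.
\end{proof}

In the next two lemmas $\bar\A=\bar\A(t)$ is smooth and satisfies \eqref{par}, and
\[
P_0=\partial_t-\bar a^{ij}D_{ij},\qquad P_0^*=-\partial_t-\bar a^{ij}D_{ij}.
\]
We put $\mu=2$ if $\cD=\R^n$ or $\bar\A$ is constant, and $\mu=1$ otherwise.
Constants depend only on $n$ and $\lambda$. The first lemma is well known. We
include a proof which avoids singular integrals.

\begin{lemma}\label{lem-frozen}
Let $x\in\overline\cD$. If $v$ is smooth on $\overline{Q_1(X)}$, vanishes on
$\partial\cD$, and satisfies $P_0v=h$, then for some $j=j(n)$,
\[
\|D^kv\|_{C^{1/4,1/2}(Q_{1/2}(X))}\lesssim\|v\|_{L^2(Q_1(X))}+\|h\|_{C^j(Q_1(X))}
\qquad(0\le k\le\mu).
\]
\end{lemma}

\begin{proof}
If $\cD=\R^n$, differentiate in $x$ and use the local energy inequality and
Sobolev's embedding. This bounds the $x$-derivatives of $v$, and the equation
then bounds their first time derivatives. If $\bar\A$ is constant, do the same
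with derivatives in $t$ and $x'=(x^2,\dots,x^n)$, and recover the normal
derivatives from the equation.

In the remaining case, let $w$ run through the tangential derivatives
$D_{x'}^\beta v$. They vanish on $\partial\cD$, so repeated use of the local
energy inequality bounds each $w$ and $Dw$ in $L^2$ on a smaller cylinder. Write
\[
w_t-\bar a^{11}\Delta w=F:=D_{x'}^\beta h+(\bar a^{ij}-\bar a^{11}\delta^{ij})D_{ij}w.
\]
The derivative $D_{11}w$ does not occur in $F$. Thus $F$ involves only $h$ and
gradients of tangential derivatives of $v$. Extend $w$ and $F$ oddly in $x^1$
and take $\int\bar a^{11}dt$ as the new time. Locally, $w$ is then a caloric
function plus the heat potential of $F/\bar a^{11}$.

The gradient of the heat kernel is locally integrable to every power below
$\frac{n+2}{n+1}$. By Young's inequality, $L^{p_1}$ bounds for the functions
$Dw$ therefore yield $L^{p_2}$ bounds on a smaller cylinder, where
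$\frac1{p_2}=\frac1{p_1}-\frac1{2n+4}$. Each such step uses one more tangential
derivative. After $n+2$ steps the functions $Dw$, and hence $F$, are bounded.
The heat potential of a bounded function and its gradient are locally in
$C^{1/4,1/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem-test}
Let $X\in\overline\cS$ and $0<2r\le R\le1$, and let $\alpha$ be a spatial
multi-index with $|\alpha|\le m\le\mu$. Put
\[
\vartheta=\eta_{X,r}-\eta_{X,r/2},\qquad \rho=\rho(Y)=r+|X-Y|.
\]
There is a smooth function $\phi$ on $\overline{Q_R(X)}$, vanishing on
$\partial\cD$ and near the rest of $\partial Q_R(X)$, such that
\begin{equation}\label{test}
|D^k\phi|\lesssim r^{1/2}\rho^{-n-m-k-1/2}\quad(0\le k\le\mu),\qquad
|P_0^*\phi-D^\alpha\vartheta|\lesssim r^{1/2}R^{-n-5}.
\end{equation}
\end{lemma}

\begin{proof}
Use (S1) to solve $P_0^*z=D^\alpha\vartheta$, with $z=0$ on $\partial\cD$ and at
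all times after $t$. We claim that for $s\le t$,
\begin{equation}\label{decay}
|D^kz(Y)|\lesssim r^{1/2}\rho^{-n-|\alpha|-k-1/2}\qquad(0\le k\le\mu).
\end{equation}
By scaling, it is enough to prove this for $r=1$. If $v$ vanishes on
$\partial\cD$ and at time $s$, and decays in $x$, the energy inequality gives
\begin{equation}\label{energy}
\|v\|_{L^2((s,t)\times\cD)}\le(t-s)\|P_0v\|_{L^2((s,t)\times\cD)}.
\end{equation}
For $\rho\le8$, the claim follows from \eqref{energy} and
Lemma~\ref{lem-frozen}, both applied to $z$ with time reversed.

Let $\rho>8$. Then $Q^+:=Q^+_{\rho/4}(Y)$ is disjoint from $Q_{\rho/4}(X)$.
Given $h\in C_c^\infty(Q^+)$, solve $P_0v=h$ with $v=0$ on $\partial\cD$ and
before time $s$. Since $P_0v=0$ in $Q_{\rho/4}(X)$ and $\int\vartheta=0$, the
rescaled Lemma~\ref{lem-frozen} and \eqref{energy} give
\[
\Big|\int zh\Big|=\Big|\int\vartheta\,D^\alpha v\Big|
\lesssim\operatorname*{osc}_{Q_1(X)}D^\alpha v
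\lesssim\rho^{-|\alpha|-\frac12-\frac{n+2}2}\,\rho^2\|h\|_{L^2}.
\]
Hence $(\fint_{Q^+}z^2)^{1/2}\lesssim\rho^{-n-|\alpha|-1/2}$. As $P_0^*z=0$ in
$Q^+$, another application of Lemma~\ref{lem-frozen} proves \eqref{decay}.

Take $\phi=\zeta z$, where $\zeta$ is a standard cutoff equal to $1$ for
$|Y-X|\le R/2$ and to $0$ for $|Y-X|\ge3R/4$. We have $\rho\le2$ on $Q_R(X)$,
and $\rho\simeq R$ wherever a derivative of $\zeta$ is nonzero. Thus
\eqref{test} follows from \eqref{decay} and the product rule.
\end{proof}

\section{Interior and boundary estimates}\label{sec3}

In this section the coefficients and data are defined, and satisfy their
hypotheses, over $\cS$. In the second and third theorems, $\DMO_*$ means
$\DMOx\cap L^\infty$ if $\cD=\R^n$, and $\DMO\cap L^\infty$ if $\cD=\R^n_+$.

\begin{theorem}\label{loc-d}
Let $\A,\vec b,\vec g\in\DMOx\cap L^\infty$ and $\vec c,d,f\in L^q$. If
$u\in\mathcal H^1_2(Q_4)$ solves $Pu=\dv\vec g+f$ and vanishes on $\partial\cD$,
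then $u\in\mathring C^{1/2,1}(\overline{Q_1})$.
\end{theorem}

\begin{theorem}\label{loc-nd}
Let $\A,g\in\DMO_*$. If $u\in W^{1,2}_2(Q_4)$ solves $u_t-a^{ij}D_{ij}u=g$ and
vanishes on $\partial\cD$, then $D^2u\in C^{0,0}(\overline{Q_1})$.
\end{theorem}

For the adjoint equation we reverse time and write
$Lv=-v_t-a^{ij}D_{ij}v+\vec b\cdot Dv+cv$.

\begin{theorem}\label{loc-adj}
Let $\A,\mathbf g\in\DMO_*$, $\vec b,\vec h\in L^q$, and $c,f\in L^{q/2}$.
Suppose that $u\in L^{p'}(Q_4)$ and
\begin{equation}\label{loc-weak}
\int u\,Lv=\int(g^{ij}D_{ij}v+\vec h\cdot Dv+fv)
\end{equation}
for all $v\in W^{1,2}_p(Q_4)$ vanishing on $\partial\cD$, at $t=0$, and near
$\{|X|=4\}$. Then $u\in C^{0,0}(\overline{Q_1})$, and $a^{11}u+g^{11}=0$ at the
points of $\overline{Q_1}$ with $x\in\partial\cD$.
\end{theorem}

\subsection{Proof of Theorem~\ref{loc-d}}\label{sec-d}
Put $U=(u,Du)$ and $\delta=1-\frac{n+2}q$, and define
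\[
\omega(r)=\ox_\A(r)+\ox_{\vec b}(r)+\ox_{\vec g}(r)+r^\delta,\qquad
\tilde\omega(r)=\sum_{\sigma\ge r}\Big(\frac r\sigma\Big)^{1/2}\omega(\sigma),\qquad
\hat\omega(r)=\sum_{\sigma\le r}\tilde\omega(\sigma).
\]
Then $\tilde\omega(r)\ge r^{1/2}$ and
$\sum_r\tilde\omega(r)\lesssim\sum_r\omega(r)<\infty$. In particular,
$\hat\omega(r)\to0$ as $r\to0$.

In Steps~1 and 2 we assume that the coefficients and data are smooth and that
$u$ is a smooth solution on $\overline{Q_2}$. Constants may depend on
$n,\lambda,q,\omega$, and on upper bounds for $\|u\|_{L^1(Q_2)}$ and for the
$L^\infty$ and $L^q$ norms in the hypotheses. They do not depend on the
smoothness.

\smallskip\noindent\emph{Step 1: one scale.}
Let $r$ and $R$ be dyadic, with $2r\le R$ and $Q_R(X)\subset Q_2$. We show that
\begin{equation}\label{key}
|U^{(r)}(X)-U^{(r/2)}(X)|\lesssim\tilde\omega(r)\,(M+R^{-n-5}),\qquad
M:=1+\sup_{Q_R(X)}|U|.
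\end{equation}
Let $\bar\A(s)$, $\bar{\vec b}(s)$, $\bar{\vec g}(s)$ be the means over
$B_r(x)\cap\cD$. Continue $\bar\A$ smoothly to positive times, keeping
\eqref{par} with $\lambda/2$ in place of $\lambda$. Take $\phi$ from
Lemma~\ref{lem-test} with $|\alpha|\le m=1$. Since $u$ and $\phi$ vanish on
$\partial\cD$, testing the equation with $\phi$ gives
\begin{multline*}
\int uP_0^*\phi
=-\int\big[(\A-\bar\A)Du+\vec bu-\bar{\vec b}(s)u(s,x)+\vec g-\bar{\vec g}(s)\big]\cdot D\phi\\
+\int(f-\vec c\cdot Du-du)\phi.
\end{multline*}
Here the integration variable is $Y=(s,y)$. We were free to subtract
$\bar{\vec b}(s)u(s,x)+\bar{\vec g}(s)$ because $\int D\phi\,dy=0$. Using
$|u(s,y)-u(s,x)|\le M\rho$ and \eqref{test}, we obtain
\[
\Big|\int uP_0^*\phi\Big|\lesssim M\int_{Q_R(X)}\frac{r^{1/2}E}{\rho^{n+5/2}},
\]
where
\[
E=|\A-\bar\A|+|\vec b-\bar{\vec b}|+|\vec g-\bar{\vec g}|+\rho\,(1+|\vec c|+|d|+|f|).
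\]
Split $Q_R(X)$ into $Q_r(X)$ and dyadic shells. By Lemma~\ref{lem-osc}(iii) and
H\"older's inequality,
\begin{equation}\label{sum}
\int_{Q_R(X)}\frac{r^{1/2}E}{\rho^{n+5/2}}
\lesssim\sum_{r\le\sigma\le R}\Big(\frac r\sigma\Big)^{1/2}\fint_{Q_\sigma(X)}E
\lesssim\sum_{\sigma\ge r}\Big(\frac r\sigma\Big)^{1/2}\sum_{r\le\tau\le\sigma}\omega(\tau)
\lesssim\tilde\omega(r).
\end{equation}
Up to sign, the components of $U^{(r)}(X)-U^{(r/2)}(X)$ are the numbers
$\int uD^\alpha\vartheta$. By \eqref{test}, each differs from $\int uP_0^*\phi$
by at most $Nr^{1/2}R^{-n-5}$. This proves \eqref{key}.

\smallskip\noindent\emph{Step 2: summation.}
Adding \eqref{key} over the radii $r,r/2,\dots$, with $R$ fixed, we get
\begin{equation}\label{tail}
|U(X)-U^{(r)}(X)|\lesssim\hat\omega(r)\,(M+R^{-n-5}).
\end{equation}
Also $|U^{(r)}(X)|\lesssim r^{-n-5}$, as one sees by moving the derivatives onto
$\eta_{X,r}$.

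Put $\ell(Y)=2-|Y|$ and let $X$ maximize $\ell^{n+5}(1+|U|)$ over
$\overline{Q_2}$. Given $0<\kappa\le\frac12$, choose a dyadic $R$ with
$\kappa\ell(X)/2<R\le\kappa\ell(X)$. On $Q_R(X)$ we have $\ell\ge\ell(X)/2$, so
$M\le2^{n+5}(1+|U(X)|)$. Then \eqref{tail} with $r=R/2\le\kappa$ yields
\[
1+|U(X)|\le N\hat\omega(\kappa)\,(1+|U(X)|)+N(\kappa\ell(X))^{-n-5}.
\]
Fix $\kappa$ so that $N\hat\omega(\kappa)\le\frac12$. It follows that
$\ell^{n+5}|U|\lesssim1$ on $Q_2$, and so $|U|\lesssim1$ on $Q_{7/4}$. Now
\eqref{tail} with $R=\frac14$ gives
\begin{equation}\label{apriori}
|U-U^{(r)}|\lesssim\hat\omega(r)\quad\text{on }\overline{Q_{3/2}},
\quad\text{for dyadic }r\le\tfrac18.
\end{equation}

\smallskip\noindent\emph{Step 3: approximation.}
We drop the smoothness assumption. Let $\chi$ be smooth, equal to $1$ on $Q_3$
and to $0$ for $|X|\ge\frac72$. Then $P(\chi u)=\dv\vec g_1+f_1$ in
$(-16,0)\times\cD$, where
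\[
\vec g_1=\chi\vec g-u\A D\chi,\qquad
f_1=\chi f+u\chi_t+(\vec cu-\A Du-\vec bu-\vec g)\cdot D\chi.
\]
These functions equal $\vec g$ and $f$ in $Q_3$. They are in $L^2$, because
$u\in L^{2(n+2)/n}$ on the support of $\chi$ by the parabolic Sobolev inequality.

For $0<\epsilon<1$, apply the mollification $h\mapsto h^{(\epsilon)}$ to
$\vec g_1$, $f_1$, and all the coefficients. Let $u_\epsilon$ be the smooth
solution with zero initial and lateral values given by (S1). By (S2), the
$u_\epsilon$ are bounded in the energy space. Every weak limit as
$\epsilon\to0$ solves the same problem as $\chi u$, and so equals $\chi u$. Thus
$U_\epsilon=(u_\epsilon,Du_\epsilon)\rightharpoonup U$ in $L^2(Q_2)$.
Consequently $U_\epsilon^{(r)}\to U^{(r)}$ uniformly on $\overline{Q_{3/2}}$ for
each fixed $r\le\frac18$.

In $Q_2$ the data of $u_\epsilon$ are $\vec g^{(\epsilon)}$ and
$f^{(\epsilon)}$. By Lemma~\ref{lem-osc}(ii), estimate \eqref{apriori} holds for
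$U_\epsilon$, with the same $\hat\omega$ and a constant independent of
$\epsilon$. Therefore $U_\epsilon$ is uniformly Cauchy on $\overline{Q_{3/2}}$,
and $u$ and $Du$ are continuous there.

\smallskip\noindent\emph{Step 4: the time variable.}
Let $(t,x)$ and $(t-r^2,x)$ lie in $\overline{Q_1}$, where now $r\in(0,\frac12)$
is arbitrary. Put $w=u(t,\cdot)-u(t-r^2,\cdot)$. Choose
$\zeta\in C_c^\infty(B_r(x)\cap\cD)$ with $\int\zeta=1$ and
$|\zeta|+r|D\zeta|\lesssim r^{-n}$. By Step~3, $Dw=o(1)$ uniformly as $r\to0$,
so $w(x)=\int w\zeta+o(r)$. With $\vec F=\A Du+\vec bu+\vec g$, the equation gives
\[
\int w\zeta=-\int_{Q_r(X)}(\vec F-\bar{\vec F}_{x,r})\cdot D\zeta
+\int_{Q_r(X)}(f-\vec c\cdot Du-du)\zeta.
\]
The right side is bounded by
$Nr\big(\omega(r)+\operatorname{osc}_{Q_r(X)}U\big)$. Hence $w(x)=o(r)$
uniformly, and $u\in\mathring C^{1/2,1}(\overline{Q_1})$.\qed

\subsection{Proof of Theorem~\ref{loc-nd}}
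In this proof and the next, a bar denotes the mean over $B_r(x)$ if $\cD=\R^n$,
and the mean over $Q_r(X)$ if $\cD=\R^n_+$. Thus $\mu=2$. We define $\omega(r)$
as $r^\delta$ plus the corresponding oscillations of $\A$ and of $g$ (or
$\mathbf g$).

Let $U=D^2u$, and suppose first that everything is smooth. Put
\[
u_0=\int_t^s\bar g\quad\text{if }\cD=\R^n,\qquad
u_0=-\frac{\bar g\,(y^1)^2}{2\bar a^{11}}\quad\text{if }\cD=\R^n_+.
\]
Then $P_0u_0=\bar g$, $u_0=0$ on $\partial\cD$, and $|u_0|\lesssim1$ on $Q_2$.
Take $\phi$ from Lemma~\ref{lem-test} with $|\alpha|=m=2$. We have
\[
\int(u-u_0)P_0^*\phi=\int\big[(a^{ij}-\bar a^{ij})D_{ij}u+g-\bar g\big]\phi.
\]
By \eqref{test} and \eqref{sum} with $E=|\A-\bar\A|+|g-\bar g|$, this is
$O(M\tilde\omega(r))$. Since $D^\alpha u_0$ is constant,
$\int u_0D^\alpha\vartheta=0$, and \eqref{key} follows as before.

Step~2 is unchanged. In Step~3, $\chi u$ solves the same equation with a right
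side in $L^2$ which equals $g$ in $Q_3$. We use (S3) with $p_1=2$ in place of
(S2), and conclude that $D^2u_\epsilon\to D^2u$ uniformly on $\overline{Q_1}$.\qed

\subsection{Proof of Theorem~\ref{loc-adj}}
Let $U=u$, suppose first that everything is smooth, and take $\phi$ from
Lemma~\ref{lem-test} with $m=0$. Put $u_0=0$ if $\cD=\R^n$, and
$u_0=-\bar g^{11}/\bar a^{11}$ if $\cD=\R^n_+$. Then
$\int u_0P_0^*\phi=\int\bar g^{ij}D_{ij}\phi$. Indeed, both sides vanish in the
first case, and both equal $\bar g^{11}\int D_{11}\phi$ in the second. Hence
\eqref{loc-weak} gives
\[
\int(u-u_0)P_0^*\phi=\int\big[(a^{ij}-\bar a^{ij})u+g^{ij}-\bar g^{ij}\big]D_{ij}\phi
+\int(\vec h-u\vec b)\cdot D\phi+\int(f-cu)\phi.
\]
Since $\int u_0\vartheta=0$, we obtain \eqref{key} from \eqref{test} and
\eqref{sum} with
\[
E=|\A-\bar\A|+|\mathbf g-\bar{\mathbf g}|+\rho\,(|\vec b|+|\vec h|)+\rho^2(|c|+|f|).
\]
Step~2 is again unchanged.

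For Step~3, replace $v$ by $\chi v$ in \eqref{loc-weak}. We find that $\chi u$
satisfies \eqref{loc-weak} for all $v\in W^{1,2}_p((-16,0)\times\cD)$ vanishing
on $\partial\cD$ and at $t=0$, with the data
\begin{gather*}
\mathbf g_1=\chi\mathbf g,\qquad
\vec h_1=\chi\vec h+2(\mathbf g+u\A)D\chi,\\
f_1=\chi f+g^{ij}D_{ij}\chi+\vec h\cdot D\chi-u\,(L-c)\chi.
\end{gather*}
As $p'\le q$, we have $\mathbf g_1,\vec h_1\in L^{p'}$ and $f_1\in L^{p_1}$,
where $\frac1{p_1}=\frac1{p'}+\frac1q$. Since $W^{1,2}_p\subset L^{p_1'}$, these
data and their mollifications define uniformly bounded functionals of $v$.

Mollify the coefficients and data. With the mollified functions, let
$u_\epsilon$ be the smooth solution given by (S1) of
\[
L^*u_\epsilon=D_{ij}g_1^{ij}-\dv\vec h_1+f_1,\qquad
u_\epsilon=-g_1^{11}/a^{11}\ \text{ on }\partial\cD.
\]
Integration by parts shows that $u_\epsilon$ satisfies the mollified identity.
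By (S3) and duality, the $u_\epsilon$ are bounded in $L^{p'}$. The mollified
operators applied to a fixed $v$ converge to $Lv$ in $L^p$, so every weak limit
satisfies the same identity as $\chi u$. It equals $\chi u$, because $L$ is onto
$L^p$. As in Step~3, $u_\epsilon\to u$ uniformly on $\overline{Q_1}$. When
$\cD=\R^n_+$, the functions $\A$ and $\mathbf g$ are continuous, so the boundary
condition passes to the limit.\qed

\section{Global estimates}\label{sec4}

Near a boundary point we have $\Omega=\{x^1>\gamma(x')\}$ after a rotation. The
map $x\mapsto(x^1-\gamma(x'),x')$ flattens the boundary, and its Jacobian matrix
$J$ has determinant one. Near an interior point no change of variables is
needed.

In either case, after a translation and a parabolic dilation, we may suppose
that the equation holds in $Q_6$. Take a cutoff $\chi$ with $0\le\chi\le1$,
equal to $1$ on $Q_4$ and to $0$ for $|X|\ge5$. Replace $\A$ by
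$\chi\A+(1-\chi)\mathbf I$, and multiply the other coefficients and the data by
$\chi$. By Lemma~\ref{lem-osc}(i), they keep their regularity, now over $\cS$.
By compactness, it therefore suffices to check the hypotheses of
Section~\ref{sec3} in these coordinates.

\subsection{Proof of Theorem~\ref{thm-d}}
For $t<0$, set $\A=\mathbf I$ and extend $u$, the other coefficients, and the
data by zero. The equation and the $\DMOx$ conditions persist. Flattening
preserves the form of the equation, and replaces $\A,\vec b,\vec c,\vec g$ by
$J\A J^{\mathsf T},J\vec b,J\vec c,J\vec g$. Since $J$ is Dini continuous,
Lemma~\ref{lem-osc}(i) shows that Theorem~\ref{loc-d} applies near every point
of $\overline{\Omega_T}$.\qed

\subsection{Proof of Theorem~\ref{thm-nd}}\label{sec-gnd}
By (S3), $u\in W^{1,2}_{p_1}(\Omega_T)$ for all finite $p_1$. Extend $u$ and $g$
by zero, and the coefficients evenly, to $t<0$. Then $u$ and $Du$ are H\"older
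continuous. By Lemma~\ref{lem-osc}(i), the right side of
\[
u_t-a^{ij}D_{ij}u=g-\vec b\cdot Du-cu
\]
is in $\DMOx\cap L^\infty$. Theorem~\ref{loc-nd} with $\cD=\R^n$ gives the first
assertion.

Under the additional hypothesis, this right side is in $\DMO$. Flattening
replaces $\A$ by $J\A J^{\mathsf T}$ and adds the term $-a^{ij}D_{ij}\gamma\,D_1u$
to the right side. Both are in $\DMO$. Theorem~\ref{loc-nd} with $\cD=\R^n_+$
now shows that $D^2u$ is continuous on $\overline{\Omega_T}$. By the equation,
so is $u_t$.\qed

\subsection{Proof of Theorem~\ref{thm-adj}}
Adjoint solutions exist and are unique by (S3) and duality. The first assertion
follows from Theorem~\ref{loc-adj} with $\cD=\R^n$, after reversing time.

Now let $\A\in\DMO$, and extend $\vec b$ and $c$ by zero for $t>T$. A $C^{1,1}$
flattening preserves $W^{1,2}_p$. It replaces $\A$ and $\mathbf g$ by
$J\A J^{\mathsf T}$ and $J\mathbf gJ^{\mathsf T}$, replaces $\vec b$ by
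$J\vec b+a^{ij}D_{ij}\gamma\,\vec e_1$, and produces the bounded term
$\vec h=-g^{ij}D_{ij}\gamma\,\vec e_1$. Theorem~\ref{loc-adj} therefore gives
the following statement.
\begin{itemize}
\item[($*$)] Let $V$ be an adjoint solution in $\Omega_{2T}$ with $\psi=0$ and
$f\in L^{q/2}$. Suppose that $\mathbf g\in\DMOx\cap L^\infty$, and that
$\mathbf g\in\DMO$ near the lateral boundary. Then $V$ is continuous on
$\overline{\Omega_T}$, and $V=-(\mathbf g\nu\cdot\nu)/(\A\nu\cdot\nu)$ on
$[0,T]\times\partial\Omega$.
\end{itemize}
If $\varphi=\psi=0$, then ($*$) applies to the zero extensions of $u$,
$\mathbf g$, and $f$. By linearity, the next lemma completes the proof.

\begin{lemma}
Let $u[\varrho]$ denote the adjoint solution in $\Omega_T$ with $\mathbf g=0$,
$f=0$, and $(\varphi,\psi)=\varrho$. If $\varrho$ is continuous on
$\partial_p^+\Omega_T$, then $u[\varrho]\in C^{0,0}(\overline{\Omega_T})$.
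\end{lemma}

\begin{proof}
Let $\mathcal E$ be the linear space of continuous $\varrho$ for which the
conclusion holds. We show that it is dense and closed in the uniform norm. We
start with two families of elements of $\mathcal E$.

(a) Let $\varphi\in C_c^\infty(\Omega)$, and extend $u[(\varphi,0)]$ by
$\varphi(x)$ for $t>T$. By \eqref{adj-weak}, the extension is the adjoint
solution in $\Omega_{2T}$ with terminal value $\varphi$, with $f=\psi=0$, and
with $\mathbf g=-\varphi\A1_{\{t>T\}}$. This $\mathbf g$ is in $\DMOx$ and
vanishes near the lateral boundary. Thus $(\varphi,0)\in\mathcal E$ by ($*$).

(b) Let $\zeta\in C^\infty(\R^{n+1})$, and let $V$ be the adjoint solution in
$\Omega_{2T}$ with $\mathbf g=-\zeta\mathbf I$, $f=\Delta\zeta$, and
$\varphi=\psi=0$. By ($*$), $V$ is continuous on $\overline{\Omega_T}$ and
equals $\zeta/(\A\nu\cdot\nu)$ on its lateral boundary. For test functions $v$
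vanishing for $t\ge T$, Green's formula gives
\[
\int V\,\cP v=\int(v\Delta\zeta-\zeta\Delta v)
=-\int_{(0,T)\times\partial\Omega}\zeta\,Dv\cdot\nu
=-\int_{(0,T)\times\partial\Omega}V\,\A Dv\cdot\nu.
\]
Apply this to $\theta(t)v$, where $v$ is any test function on $\Omega_T$ and
$\theta$ decreases from $1$ to $0$ on $[T-\epsilon,T]$. As $\epsilon\to0$, we
obtain \eqref{adj-weak} for $V$ with the data
$\varrho=V|_{\partial_p^+\Omega_T}$. Hence $V|_{\partial_p^+\Omega_T}\in\mathcal E$.

Given a continuous $\varrho$ and $\epsilon>0$, choose $\zeta$ in (b) so that
$|\varrho-V|\le\epsilon$ on $[0,T]\times\partial\Omega$. This is possible
because $\A\nu\cdot\nu$ is continuous and positive. Then $\varrho-V$ is within
$2\epsilon$ of a datum of type (a). Thus $\mathcal E$ is dense. In particular,
it contains some $\varrho_0\ge1$.

Next, $\varrho\ge0$ implies $u[\varrho]\ge0$. To see this, let
$0\le F\in C_c^\infty(\Omega_T)$ and solve $\cP v=F$ with $v=0$ on
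$\partial_p^-\Omega_T$. Then $v\ge0$. For mollified coefficients this is the
maximum principle, and (S3) allows passage to the weak limit. Hence $v(T)\ge0$
and $\A Dv\cdot\nu\le0$, so $\int u[\varrho]F\ge0$ by \eqref{adj-weak}.

It follows that $|u[\varrho]|\le\|\varrho\|_\infty\,u[\varrho_0]$ for every
continuous $\varrho$. Since $u[\varrho_0]$ is bounded, $\mathcal E$ is closed.
\end{proof}

\end{document}
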